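# Counting Decomposable Rational Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rational function is decomposable if it is a composition of two rational functions of degree at least 2. Decomposable polynomials over a finite field have been counted exactly in the tame case, but the same question for rational functions has remained open.

We answer it for all sufficiently large degrees $n$ prime to 30, over every field $\mathbb F_q$ of characteristic $p>n$. Only those collisions affect the count whose lattice of decompositions has nonzero homology, and we give a normal form for them. The resulting formula contains point counts of modular curves. Unless $n$ is a prime or the square of a prime, it is not a polynomial in $q$, even on residue classes. For all composite degrees we obtain an asymptotic formula.

## 1 Introduction

A rational function $f$ over a field $F$ is *decomposable* if $f=g\circ h$ with $g,h\in F(x)$ of degree at least 2. A *collision* occurs when $f$ has several essentially different decompositions. For complex polynomials, the theorems of Ritt (1922) describe all collisions. Zannier (1993) carried Ritt's Second Theorem to positive characteristic.

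Giesbrecht (1988) raised the problem of counting decomposable polynomials over a finite field. Von zur Gathen (2015) gave approximations, and Blankertz, von zur Gathen & Ziegler (2013) settled degree $p^2$. Ziegler (2014) treated the tame case by inclusion-exclusion over multi-collisions, and his counts are polynomials in the field size. That paper closes by asking about rational functions.

For rational functions, both of Ritt's theorems fail. Classifying their collisions includes finding all curves $A(x)=B(y)$ with a component of genus zero, a problem that Pakovich (2026) describes as largely open. Avanzi & Zannier (2003) study such curves with $B=cA$, and Pakovich (2018a) those with $A$ fixed and $\deg B$ large. Neftin & Zieve (2024) determine the monodromy groups of indecomposable functions of large degree. On the enumerative side, Hou (2023) counts equivalence classes of rational functions. Piene & Shapiro (2026) compute the dimension and degree of the locus of compositions with two prescribed degrees. We know of no earlier exact count of the decomposables in general degree.

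Let $(q^3-q)D_n(q)$ be the number of decomposable $f\in\mathbb F_q(x)$ of degree $n$, where the characteristic exceeds $n$. Our results are the following.

- We give a normal form for the collisions that matter, in every large degree prime to 30. (Theorem 3.3)
- We derive an exact formula for $D_n(q)$ in these degrees. (Theorem 4.1) For squarefree $n$ it reads
$$D_n(q)=R_n(q)-\mu(n)\,(q^3-q)\,\bigl(\#Y_0(n)(\mathbb F_q)+\kappa_n(q)\bigr).$$
Here $R_n$ is an explicit polynomial, $Y_0(n)$ is the modular curve, and $\kappa_n(q)$ depends only on $q$ modulo 12.
- We prove that no polynomial formula exists in these degrees, with the possible exception of primes and their squares. (Theorem 4.4)
- We give an asymptotic formula for every composite degree. (Theorem 4.5)

The threshold for "large" is an absolute constant that we do not compute. It comes in part from the theorem of Neftin and Zieve, which rests on the classification of finite simple groups. For degrees divisible by 2, 3 or 5 we prove only the asymptotic formula.

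The method avoids classifying all collisions. We weight each $f$ by the Möbius number of its lattice of decompositions. The total weight is easy to compute, and by the complementation theorems of Crapo (1966) and Björner & Walker (1983) almost every collision has weight zero.

Section 2 sets this up and collects the known results that we use. Section 3 proves the normal form, and Section 4 carries out the count.

## 2 Notation and Preliminaries

Let $F=\mathbb F_q$ have characteristic $p$ and algebraic closure $\bar F$, and put $\gamma=q^3-q=\#\mathrm{PGL}_2(F)$. All rational functions under study are nonconstant and of degree less than $p$. Two of them are *equivalent* if they differ by a Möbius substitution of the variable.

The *mass* of a set of functions in $F(x)$ is its size divided by $\gamma$. The functions of degree $d$ have mass
$$\rho(d)=q^{2d-2},$$
and the decomposable ones of degree $n$ have mass $D_n(q)$. By Lang's theorem, the $F$-rational members of a Frobenius-stable equivalence class over $\bar F$ have mass 1.

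Let $L(f)$ be the lattice of fields between $F(f)$ and $F(x)$, and let $\bar L(f)$ be its analogue over $\bar F$. By Lüroth's theorem, each such field comes from an identity $f=g\circ h$. We call $g$ a *left factor* of $f$.

The *monodromy group* $G=\operatorname{Mon}(f)$ is the Galois group of the Galois closure of $\bar F(x)/\bar F(f)$. If $H$ is a point stabilizer, then $\bar L(f)$ is dual to the subgroup interval $[H,G]$. The order of $G$ is prime to $p$. By Grothendieck's specialization theorem, $f$ therefore has the same branch cycles as some complex rational function.

We call $A$ and $B$ *compatible* if the curve $A(x)=B(y)$ is absolutely irreducible of genus zero. Its normalization is then a projective line. Its map to the $y$-line is the *pullback* $B^*A$, of degree $\deg A$, and the *product* is $A\times B=B\circ B^*A$. Both are defined up to equivalence.

At a point where $B$ has multiplicity $e$, the branch cycle of $B^*A$ is the $e$th power of that of $A$. By Lüroth's theorem, $A$ is compatible with $B\circ B'$ exactly when $A$ is compatible with $B$ and $B^*A$ is compatible with $B'$.

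### 2.1 The Möbius number

Let $\mu(f)$ be the Möbius function of $L(f)$, taken from its bottom to its top. Thus $\mu(f)=-1$ for indecomposable $f$. On integers, $\mu$ and $\varphi$ have their usual meaning. If $u$ is an arithmetic function with $u(1)=1$, its Dirichlet inverse is
$$u^{-1}(n)=\sum_{j\ge0}(-1)^j\sum_{\substack{d_1\cdots d_j=n\\ d_i\ge2}}u(d_1)\cdots u(d_j).$$

A chain of length $j$ from the bottom to the top of $L(f)$ comes from exactly $\gamma^{j-1}$ decompositions $f=g_1\circ\dots\circ g_j$. For $\deg f>1$, Hall's formula for the Möbius function gives
$$\frac{\mu(f)}{\gamma}=\sum_{j\ge1}\frac{(-1)^j}{\gamma^{j}}\,\#\{(g_1,\dots,g_j): f=g_1\circ\dots\circ g_j,\ \deg g_i\ge2\}.\tag{2.1}$$
Summing over $f$, we obtain
$$\frac1\gamma\sum_{\deg f=n}\mu(f)=\rho^{-1}(n).\tag{2.2}$$

We use three further terms for a function $f$ of degree at least 2.

- It is *essential* if the order complex of the open interval $(H,G)$ has nonzero reduced rational homology. This includes the empty complex.
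- It is *quasiprimitive* if every nontrivial normal subgroup of $G$ is transitive.
- It is *semisimple* if it is a product over $\bar F$ of one or more essential quasiprimitive functions.

**Lemma 2.1.** *Let $\deg f\ge2$. If $f\in F(x)$ and $\mu(f)\ne0$, then $f$ is essential. If $f$ is essential, then every element of $\bar L(f)$ has a complement, and $f$ is semisimple.*

*Proof.* Frobenius acts on $\bar L(f)$ with fixed lattice $L(f)$, and a stable chain is fixed elementwise. By the Hopf trace formula, $\mu(f)$ is the alternating trace of Frobenius on the reduced homology. This proves the first claim.

Björner & Walker (1983) prove the following for an element $M$ in the proper part of a finite lattice. If the complements $K$ of $M$ form an antichain, then the proper part is homotopy equivalent to the wedge, over all $K$, of the suspensions of the joins $(\hat0,K)*(K,\hat1)$. In particular, it is contractible if $M$ has no complement.

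Now let $f$ be essential but not quasiprimitive. Take a nontrivial intransitive normal subgroup $N$, and put $M=HN$. A complement $K$ of $M$ satisfies $KN=G$ and $K\cap M=H$, so it has index $[M:H]$. The complements therefore form an antichain. Hence for some $K$ both $(H,K)$ and $(K,G)$ have nonzero reduced homology.

The isomorphism $K/(K\cap N)\cong G/N$ identifies $[H,K]$ with $[M,G]$. So the left factors $A$ and $B$ belonging to $M$ and $K$ are essential. Since $KM=G$ and $K\cap M=H$, we have $f=A\times B$. Induction on the degree finishes the proof. ∎

### 2.2 Spherical and Lattès functions

Let $\nu_v$ be the order of the branch cycle of $f$ over a point $v$. The numbers $\nu_v$ form the *orbifold* of $f$. Put
$$\chi(f)=2-\sum_v(1-1/\nu_v).$$
Then $\#G\cdot\chi(f)$ is the Euler characteristic of the Galois closure. If $\chi(f)<0$, then $\chi(f)\le-1/42$.

We call $f$ *spherical* if $\chi(f)>0$ and *Lattès* if $\chi(f)=0$. Functions of degree 1 are spherical. The following description is classical; see Pakovich (2018b), and Fan (2026a, 2026b) for forms over finite fields.

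**Fact 2.2.** *Let $m>1$ be prime to 30, and work over $\bar F$.*

*(i) A spherical function of degree $m$ is either* cyclic*, with orbifold $(m,m)$, or* Chebyshev*, with orbifold $(2,2,m)$. Up to equivalence it is determined by its orbifold. It has exactly one left factor for each divisor of $m$, and this factor is spherical.*

*(ii) A Lattès function has orbifold $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Let $Z\to\mathbb P^1$ be the cyclic cover of genus one with this orbifold, of degree $\kappa=2,3,4,6$, respectively. The equivalence classes of functions of degree $m$ with this orbifold correspond to the subgroups $C\subset\operatorname{Pic}^0Z$ of order $m$ that are stable under the deck group. Left factors correspond to stable subgroups of $C$. Two such functions are compatible exactly when their subgroups meet trivially. Each branch cycle has one fixed point, and its other cycles have length $\nu_v$.*

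Indeed, in (i) the group $G$ is a finite Möbius group, and the orders of $A_4$, $S_4$ and $A_5$ divide 120. In (ii) the orbifold group is $\mathbb Z^2\rtimes C_\kappa$. A subgroup of index prime to 6 is conjugate to $\Lambda\rtimes C_\kappa$ for a unique stable sublattice $\Lambda$, and $C$ is the character group of $\mathbb Z^2/\Lambda$.

Part (i) of the next lemma is due to Pakovich (2018a).

**Lemma 2.3.** *Let $A$ and $B$ be compatible, of degrees $a,b>1$ prime to 30.*

*(i) If $\chi(A)<0$, then $b<84a$.*

*(ii) If $A$ is Lattès, then $B$ and $A\times B$ are Lattès with the same orbifold as $A$.*

*Proof.* Let $b_w$ be the multiplicity of $B$ at $w$, and let $\nu$ be the orbifold of $A$. The branch cycle of $B^*A$ at $w$ has order $\nu_{B(w)}/\gcd(b_w,\nu_{B(w)})$. The Riemann–Hurwitz formula for $B$ gives
$$\chi(B^*A)=b\chi(A)-\sum_w\frac{b_w-\gcd(b_w,\nu_{B(w)})}{\nu_{B(w)}}.$$
Since $B^*A$ has at most $2a-2$ branch points, the left side exceeds $-2a$. This proves (i).

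In (ii), a branch cycle of $B^*A$ of order $\nu'$ contributes $(a-1)(1-1/\nu')$ to the total ramification $2a-2$. Hence $\chi(B^*A)=0$, and so $b_w$ divides $\nu_{B(w)}$ for all $w$. Thus $A\times B$ has the orbifold of $A$. By Fact 2.2, so does its left factor $B$. ∎

Now let $A$ be spherical of degree $m>1$, and let $B$ be arbitrary. A point is *bad* for $B$ if it lies over a totally ramified branch point of $A$ and its multiplicity is not divisible by $m$. For Chebyshev $A$, a point is *odd* if it lies over a branch point of order 2 and has odd multiplicity.

**Lemma 2.4.** *Let $m>1$ and $d=\deg B$ be prime to 30.*

*(i) If $A$ is cyclic, then $B$ is compatible with $A$ exactly when there are two bad points, both of multiplicity prime to $m$. Then $B^*A$ is cyclic.*

*(ii) If $A$ is Chebyshev and $B$ is compatible with it, then one of the following holds.*

- *(a) There are two odd points and one bad point, of multiplicity prime to $m$. Then $B^*A$ is Chebyshev. Conversely, these conditions imply compatibility.*
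- *(b) There are four odd points and no bad point. Then $B^*A$ has orbifold $(2,2,2,2)$.*

*(iii) If $B$ is compatible with $A$ and $d<m$, then $B$ is spherical.*

*(iv) If $B$ is compatible with $A$ and spherical, then $A\times B$ is spherical.*

*Proof.* A bad point of multiplicity $e$ contributes $m-\gcd(m,e)$ to the ramification of $B^*A$. This lies between $6m/7$ and $m-1$. An odd point contributes $(m-1)/2$. Since $d$ is odd, each branch point of order 2 has an odd number of odd points above it. The total ramification must be $2m-2$, which gives the necessary conditions in (i) and (ii). The converses hold because a totally ramified point forces irreducibility.

For (iii), every point over a totally ramified branch point of $A$ is bad. So $B$ is totally ramified over each such branch point. If $A$ is Chebyshev, we are in case (a), and the two other fibers account for all the remaining ramification of $B$. Thus $B$ is cyclic or Chebyshev, or has degree 1.

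For (iv), let $d>1$, so that $d\ge7$. Each fiber of $B$ is then a single point or consists of at least four points of multiplicity at most 2. If $A$ is cyclic, (i) forces $B$ to be cyclic with the same branch points. By symmetry, the only remaining case is that both are Chebyshev. Then (ii) forces their orbifolds to have the same branch points, with the same totally ramified one. In both cases $\chi(A\times B)>0$. ∎

### 2.3 Indecomposable functions of large degree

We use the genus zero case of Theorem 1.1 of Neftin & Zieve (2024). The assertion about $\chi$ is established in its proof. The result transfers to $\bar F$ through branch cycles.

**Theorem 2.5** (Neftin–Zieve). *If $f\in\bar F(x)$ is indecomposable and its degree exceeds an absolute constant, then one of the following holds.*

*(i) $\operatorname{Mon}(f)$ is $A_d$ or $S_d$, acting on points or on 2-subsets.*

*(ii) $A_d^2<\operatorname{Mon}(f)\le S_d\wr S_2$, acting on $d^2$ points.*

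*(iii) $\operatorname{Mon}(f)$ has a nontrivial abelian normal subgroup, and $\chi(f)\ge0$.*

## 3 Normal Form for Essential Collisions

In this section we work over $\bar F$. We first classify compatible pairs, then essential quasiprimitive functions, and finally combine the two.

### 3.1 Compatible pairs

Let $m=r+s\ge7$ with $r,s$ coprime, and put $\Pi=x^r(x-1)^s$. This polynomial is branched over $0$, over $\infty$, and over one further point, where the branch cycle is a transposition. Its monodromy group is $S_m$.

A *twin* is a product $c_1\Pi\times c_2\Pi$ with distinct nonzero constants $c_1,c_2$, up to a Möbius transformation of the target. Curves of this kind occur in the work of Avanzi & Zannier (2003). The two transpositions lie over different points, so the curve is irreducible with monodromy group $S_m\times S_m$. Its genus is zero by Step 4 below. The only left factors of a twin of degree strictly between $1$ and $m^2$ are its two factors.

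**Proposition 3.1.** *Let $A$ and $B$ be compatible, of degrees $a,b>1$. Suppose that $ab$ is prime to 30 and exceeds an absolute constant. Then $A$ or $B$ is spherical, or $A\times B$ is Lattès or a twin.*

Step 1 of the proof adapts the "almost Galois" argument of Neftin & Zieve (2024), who credit the idea to Do and Zieve. Inequality (3.4) is modelled on the ramification estimates in proofs of Ritt's Second Theorem.

*Proof.* By Lemma 2.3 we may assume $\chi(A)<0$, $\chi(B)<0$ and $a\le b<84a$. Suppose there is a sequence of such pairs, possibly over different fields, with $a\to\infty$ and with no twin among their products. The symbols $O$ and $o$ refer to this sequence, and we pass to subsequences freely.

Over a point $v$, let $A$ have multiplicities $a_1,\dots,a_{k_v}$ and let $B$ have multiplicities $b_1,\dots,b_{l_v}$. The product has $P_v=\sum_{i,j}\gcd(a_i,b_j)$ points over $v$. Riemann–Hurwitz for the two pullbacks gives
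$$\sum_v(al_v-P_v)=2a-2,\qquad\sum_v(bk_v-P_v)=2b-2.\tag{3.1}$$
We add these and use $\gcd(a_i,b_j)\le(a_i+b_j)/3$ for $a_i\ne b_j$. The result is
$$\sum_v\ \sum_{a_i\ne b_j}(a_i+b_j)=O(a).\tag{3.2}$$

*Step 1: the fibers are almost regular.* Outside at most 14 points $v$, each of $A$ and $B$ is unramified on at least half of its sheets. Any such $v$ that is a branch point contributes at least $a/2$ to (3.2). So the number of branch points of $A\times B$ is bounded. We take it to be constant and label these points.

For each label $v$, we may assume that one of two things happens. If $k_v+l_v=o(a)$, we put $e_v=\infty$. Otherwise $k_v+l_v\ge\delta a$ for a fixed $\delta>0$. Then some fixed integer $e_v$ occurs at least a constant times $a$ among the multiplicities of one of the functions. Applying (3.2) twice shows that, for both functions, the multiplicities different from $e_v$ have bounded sum.

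Dividing the Riemann–Hurwitz formula for $A$ by $a$ gives $\sum_v(1-1/e_v)=2$. Hence the values $e_v\ne1$ are all finite, or form $(2,2,\infty)$, or form $(\infty,\infty)$.

*Step 2: two estimates.* Define the bounded quantities
$$\alpha=\sum_{e_v<\infty}\sum_i\frac{a_i-\gcd(a_i,e_v)}{e_v},\qquad\beta=\sum_{e_v<\infty}\sum_j\frac{b_j-\gcd(b_j,e_v)}{e_v}.$$
We take them to be constant. If $\alpha=0$, then every $a_i$ divides its $e_v$, so $\chi(A)\ge0$. Hence $\alpha>0$, and likewise $\beta>0$.

For finite $e_v$, let $\alpha_v,\beta_v$ be the inner sums. Then $P_v=ab/e_v-b\alpha_v-a\beta_v+O(1)$. Riemann–Hurwitz for $A\times B$ reads $\sum_vP_v=ab\sum_v1/e_v+2$, with sums over the labelled points. Therefore
$$\sum_{e_v=\infty}P_v=b\alpha+a\beta+O(1).\tag{3.3}$$
This excludes the case that all $e_v$ are finite. In the other two cases, $\alpha$ and $\beta$ are positive integers.

For each $v$ and $i$ we have $\sum_j(a_i-\gcd(a_i,b_j))\ge a_i-\gcd(a_i,b)$. Indeed, the left side is at least $a_i$ if two of the $b_j$ are not divisible by $a_i$, and otherwise equality holds. Summing over $i$,
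$$P_v\le a(l_v-1)+\sum_i\gcd(a_i,b).\tag{3.4}$$
Since $b$ is prime to 30, we have $\gcd(a_i,b)\le b/7$ unless $a_i=a=b$.

*Step 3: the shape of $A$ and $B$.* Consider first $(2,2,\infty)$, and let $e_v=\infty$. Each of the two fibers of $A$ with $e=2$ contains an odd multiplicity. So Riemann–Hurwitz for $A$ gives $k_v\le1+\alpha$, and likewise $l_v\le1+\beta$.

If $k_v=1$ and $a=b$, then $P_v\le b$, against (3.3). Otherwise (3.3) and (3.4) give $b\alpha\le(1+\alpha)b/7+O(1)$, which is also impossible.

So there are two points $v,v'$ with $e=\infty$. Riemann–Hurwitz gives $k_v+k_{v'}=2+\alpha$ and $l_v+l_{v'}=2+\beta$. By (3.3) and (3.4),
$$b\alpha\le\sum\gcd(a_i,b)+O(1),$$
where the sum has $2+\alpha$ terms. At most one term equals $b$, and the others are at most $b/7$. This forces one term to equal $b$, and then $\alpha=1$.

Thus $a=b=:m$. The function $A$ is totally ramified over one of $v,v'$, has multiplicities $r<s$ over the other, and has one further simple ramification point. By symmetry the same holds for $B$, with multiplicities $r'<s'$. The two totally ramified fibers lie over the same point, since otherwise $P_v+P_{v'}\le4m/7$, against (3.3).

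*Step 4: twins.* Put the totally ramified point at $\infty$ and the other one at $0$. The first equation in (3.1) now says
$$\gcd(r,r')+\gcd(r,s')+\gcd(s,r')+\gcd(s,s')=\begin{cases}m+2&\text{if the simple branch points differ,}\\ m&\text{otherwise.}\end{cases}$$
Also $\gcd(r,s,r',s')=1$, because the curve is irreducible.

If $r=r'$, the left side is $m+2$, and $A\times B$ is a twin. Otherwise we may assume $r<r'<s'<s$. The four terms are then at most $r$, $r$, $s-r'$ and $s-s'$, and these bounds sum to $m$. So all four are attained.

Hence $r$ divides $r'$, $s'$ and $s$, which gives $r=1$. Moreover, $s-r'$ and $s-s'$ are distinct proper divisors of $s$ with sum $s-1$. Then $s-1\le s/2+s/3$, so $m\le7$. This contradicts $a\to\infty$. ∎

### 3.2 Quasiprimitive functions

**Proposition 3.2.** *An essential quasiprimitive function whose degree $n$ is prime to 6 and exceeds an absolute constant is indecomposable.*

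*Proof.* Suppose that $H$ is not maximal in $G$, and choose a maximal subgroup $M>H$. By Lemma 2.1, $M$ has a complement, which lies in a second maximal subgroup $M'$.

Quasiprimitivity makes $G$ act faithfully on the cosets of $M$ and on those of $M'$. Hence the two left factors are indecomposable with monodromy group $G$. Their degrees tend to infinity with $n$, so Theorem 2.5 applies to them.

A nontrivial abelian normal subgroup would be regular on both $G/H$ and $G/M$, which is impossible. So the socle $N$ of $G$ is $A_d$ or $A_d^2$. It is transitive on $G/H$. Thus $M\cap N\ne M'\cap N$, and $[N:M\cap M'\cap N]$ divides $n$.

If $N=A_d$, this index is the orbit length of a pair of distinct subsets of size 1 or 2. It is one of
$$d(d-1),\qquad 3\tbinom d3,\qquad 6\tbinom d3,\qquad 6\tbinom d4.$$
If $N=A_d^2$, it is the orbit length of a pair of distinct points, which is divisible by $d(d-1)$. In every case $n$ is divisible by 2 or 3, a contradiction. ∎

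### 3.3 The normal form

**Theorem 3.3.** *There is an absolute constant $n_0$ with the following property. Let $f$ be semisimple, for instance essential, of degree $n>n_0$ prime to 30. Then one of the following holds.*

*(i) $f$ is spherical.*

*(ii) $f$ is Lattès.*

*(iii) $f$ is a twin.*

*(iv) $f=S\times Q$, where $S$ is spherical, possibly of degree 1, and $Q$ is indecomposable with $\chi(Q)<0$. The lattice $\bar L(f)$ consists exactly of the fields belonging to $S'$ and to $S'\times Q$, where $S'$ runs over the left factors of $S$.*

*Proof.* Write $f=Q_1\times\dots\times Q_r$ with essential quasiprimitive $Q_i$, and assume that none of (i)–(iii) holds. However we divide the $Q_i$ into two nonempty groups, Proposition 3.1 makes one of the two partial products spherical. So at most one $Q_i$ is not spherical.

By Lemma 2.4(iv), the product $S$ of the spherical $Q_i$ is spherical. Hence exactly one factor $Q$ remains, and $f=S\times Q$. Lemma 2.3(ii) shows that $Q$ is not Lattès, so $\chi(Q)<0$. Lemma 2.4(iii) gives $\deg Q\ge\deg S$, so $\deg Q\ge\sqrt n$. By Proposition 3.2, $Q$ is indecomposable.

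It remains to determine the lattice. Let $H_S$ and $H_Q$ be the subgroups of $G$ belonging to $S$ and $Q$, and let $N$ be the last term of the derived series of $G$. The group $\operatorname{Mon}(S)$ is solvable. So by Theorem 2.5, $N$ acts trivially on the sheets of $S$, and it acts faithfully as $A_d$ or $A_d^2$ on the sheets of $Q$. In particular, $H_S=HN$ and $H\cap N=H_Q\cap N$.

We claim that no subgroup strictly between $H\cap N$ and $N$ is normalized by $H$. For $N=A_d$ there is no such subgroup at all. For $N=A_d^2$ there are two, namely $A_{d-1}\times A_d$ and $A_d\times A_{d-1}$. The group $H$ interchanges them, because $G$ interchanges the two factors of $N$ and $H$ has odd index.

Now let $H\le K\le G$. If $N\le K$, then $H_S\le K$, and $K$ belongs to a left factor of $S$. Otherwise $K\cap N=H\cap N$. This group fixes exactly one sheet of $Q$ and is normalized by $K$, so $K\le H_Q$. Hence $K=KN\cap H_Q$, which belongs to some $S'\times Q$. ∎

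## 4 Exact Counting of Decomposable Rational Functions

We first define the ingredients of the formula. The symbol $[T^s]$ extracts a coefficient of a power series.

Let $m>1$ be squarefree, let $\varepsilon=\pm1$, and put $s=\lfloor d/m\rfloor$. If $\gcd(d,m)=1$, set
$$c_{m,\varepsilon}(d)=[T^s]\,\frac{1-qT}{(1-\varepsilon T)(1-q^2T)},\qquad t_{m,\varepsilon}(d)=[T^s]\,\frac{1-qT^2}{(1-qT)\bigl(1+(1+\varepsilon)T+T^2\bigr)}.$$
If $m\mid d$, set
$$c_{m,+}(d)=\varphi(m)\,\frac{q^{2s}-1}{q+1}.$$
All other values of $c_{m,\varepsilon}$ and $t_{m,\varepsilon}$ are zero. These functions and their Dirichlet inverses take values in $\mathbb Z[q]$.

We write $\int\Phi(E)=\sum_E\Phi(E)/\#\operatorname{Aut}_FE$, summed over the $F$-isomorphism classes of elliptic curves. For such a curve, we define the following.

- $\theta_m(E)$ is the number of points of order $m$ in $E(F)$.
- $r_\ell(E)$ is the number of Frobenius-stable subgroups of prime order $\ell$.
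- $\eta_E(T)=\prod_o(1+T^{\#o})$, taken over the Frobenius orbits $o$ on the three points of order 2.
- $z_E(s)=[T^s]\,\dfrac{T(1-qT^2)}{(1-qT)\,\eta_E(T)}$.

For a sequence $r=(r_\ell)$, let $\lambda_{r,m}$ be the multiplicative function that vanishes on $\ell^j$ for $j\ge3$ and satisfies
$$\bigl(\lambda_{r,m}(\ell),\ \lambda_{r,m}(\ell^2)\bigr)=\begin{cases}(-r_\ell,\ r_\ell-1)&\text{if }\ell\nmid m,\\ (1-r_\ell,\ 0)&\text{if }\ell\mid m.\end{cases}$$
Put $\Lambda_n(r)=\lambda_{r,1}(n)$, except that $\Lambda_{\ell^2}(r)=\max(r_\ell-1,0)$ for a prime $\ell$. For $\kappa=3,4$, let $r^{(\kappa)}_\ell$ be 2 if $\ell\equiv q\equiv1\pmod\kappa$, and 0 otherwise. Finally, put
$$\mathcal E_n=\sum_{\substack{m^2sde=n\\ m>1\text{ squarefree}}}t^{-1}_{m,+}(d)\int\theta_m(E)\,z_E(s)\,\lambda_{r(E),m}(e),$$
$$\mathcal L_n=\int\Lambda_n(r(E))+2\Lambda_n(r^{(3)})+\Lambda_n(r^{(4)}),$$
and let $\mathcal T_n=\varphi(\sqrt n)(q-2)/4$ if $n$ is a square, and $\mathcal T_n=0$ otherwise.

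**Theorem 4.1.** *Let $n>n_0$ be composite and prime to 30, and let $p>n$. Then*
$$D_n(q)=q^{2n-2}+\rho^{-1}(n)+\sum_m\sum_{\varepsilon=\pm1}\Bigl(\frac{q(q+\varepsilon)}2\,c^{-1}_{m,\varepsilon}(n/m)+\frac\gamma2\,t^{-1}_{m,\varepsilon}(n/m)\Bigr)-\gamma\,(\mathcal E_n+\mathcal L_n+\mathcal T_n),$$
*where $m$ runs over the squarefree divisors $m>1$ of $n$.*

### 4.1 Counting compatible functions

A spherical $A\in F(x)$ of degree $m>1$ has two branch points of equal order. Its *sign* $\varepsilon$ is $+1$ if they are rational and $-1$ if they are conjugate. Counting orbifolds, we find that the cyclic functions of degree $m$ and sign $\varepsilon$ have mass $q(q+\varepsilon)/2$. The Chebyshev functions of either sign have mass $\gamma/2$.

We need one observation on Lattès functions. Let $f\in F(x)$ be Lattès and correspond to $C\subset\operatorname{Pic}^0Z$. Then $L(f)$ is the lattice of subgroups of $C$ that are stable under the deck group and Frobenius. This lattice is the product of its $\ell$-parts.

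Let $r_\ell$ be the number of such stable subgroups of order $\ell$ in $\operatorname{Pic}^0Z$. The Möbius number of a nontrivial $\ell$-part $C_\ell$ is $-1$ if $C_\ell$ has order $\ell$, and it is $r_\ell-1$ if $C_\ell$ is the full $\ell$-torsion. Otherwise it is 0, because $C_\ell$ is not generated by its minimal stable subgroups. Consequently,
$$\text{the sum of }\mu(f)/\gamma\text{ over all }f\text{ of degree }e\text{ with a fixed Lattès orbifold is }\lambda_{r,1}(e).\tag{4.1}$$

**Lemma 4.2.** *Let $A\in F(x)$ be spherical of squarefree degree $m>1$ and sign $\varepsilon$. Consider the functions $B\in F(x)$ of degree $d$ that are compatible with $A$, where $md$ is prime to 30.*

*(i) If $A$ is cyclic, they have mass $c_{m,\varepsilon}(d)$, and $B^*A$ has sign $\varepsilon$.*

*(ii) If $A$ is Chebyshev, those in case (a) of Lemma 2.4 have mass $t_{m,\varepsilon}(d)$, and $B^*A$ has sign $\varepsilon$.*

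*(iii) Case (b) requires $\varepsilon=+1$ and $d=ms$. For $e$ prime to 30,*
$$\frac1{\gamma^2}\sum_{B,B'}\mu(B')=2\int\theta_m(E)\,z_E(s)\,\lambda_{r(E),m}(e),$$
*where $B$ runs over case (b) and $B'$ runs over the functions of degree $e$ compatible with $B^*A$.*

*Proof.* Effective $F$-divisors on $\mathbb G_m=\mathbb P^1\setminus\{0,\infty\}$ have generating function $(1-T)/(1-qT)$. So $q^s$ of them have degree at most $s$. Each disjointness condition below is imposed by splitting off the common part, which divides the generating function by that of the possible common parts.

(i) Let $\varepsilon=+1$, and put the branch points of $A$ at $0$ and $\infty$. The orders $k,k'$ of $B$ at its bad points are prime to $m$ and satisfy $k+k'\equiv0\pmod m$. They are therefore different, so both bad points are rational.

There are $q(q+1)/2$ pairs of rational points, and each principal divisor belongs to $q-1$ functions. Hence the mass is half the number of possible divisors
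$$k[0]+k'[\infty]+m(U-V),$$
with $U,V$ effective and disjoint on $\mathbb G_m$. The factor one half cancels against the choice of the sign of $k$, so we take $k>0$.

If $k'<0$, then $\gcd(d,m)=1$. The divisors $U,V$ are any disjoint pair of degrees at most $s$, and they determine $k,k'$. Dividing $1/(1-q^2T)$ by $(1-T)/(1-qT)$ gives $c_{m,+}(d)$.

If $k'>0$, then $d=ms$ and $\deg V=s$. Write $k+k'=jm$. Then $\deg U=s-j$, and there are $j\varphi(m)$ choices of $k$. Without disjointness, the total is $\varphi(m)q^{s-1}(q^s-1)$, with generating function
$$\frac{\varphi(m)(q-1)T}{(1-qT)(1-q^2T)}.$$
Dividing by $(1-T)/(1-qT)$ again gives $c_{m,+}(d)$.

Now let $\varepsilon=-1$. Choose a coordinate over $\mathbb F_{q^2}$ on the target in which the branch points are $0,\infty$ and rationality means $B\bar B=1$. Here the bar conjugates the coefficients. The divisor of $B$ is $D-\bar D$, and each such divisor belongs to $q+1$ functions.

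The bad points are thus conjugate, say $w$ and $\bar w$, and $D=k[w]+mU$ with $k>0$. In particular $\gcd(d,m)=1$. There are $q(q-1)$ choices of $w$. So the mass is the number of effective $\mathbb F_{q^2}$-divisors $U$ on $\mathbb P^1\setminus\{w,\bar w\}$ that have degree at most $s$ and are disjoint from $\bar U$. Without disjointness there are $q^{2s}$. The common parts are the effective $F$-divisors on this curve, with generating function $(1+T)/(1-qT)$. This gives $c_{m,-}(d)$.

(ii) Put the branch points of $A$ at $\infty$ and $\pm2\sqrt\delta$, where $\delta\in F^\times$ is a square exactly when $\varepsilon=+1$. One odd point lies over each of $\pm2\sqrt\delta$, so $B^*A$ has sign $\varepsilon$. The bad and odd points have $\gamma/2$ possible positions, which are permuted transitively by $\mathrm{PGL}_2(F)$. We normalize them to $\infty$ and $\pm2\sqrt\delta$.

The double cover $z+\delta/z=B(x)$ is branched at the odd points and split over $x=\infty$. It is therefore the cover $y+\delta/y=x$, with involution $\iota(y)=\delta/y$. Of the two roots $z$, choose the one that vanishes at $y=0$. It satisfies $z\cdot(z\circ\iota)=\delta$ and has divisor
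$$k([0]-[\infty])+m(U-\iota U),\qquad k=d-m\deg U>0.$$
Here $U$ is effective on $\mathbb G_m$ and disjoint from $\iota U$. As $k$ is prime to $m$, so is $d$.

Conversely, let $U$ be the divisor of zeros of a polynomial $u$. Then $z=c\,y^h\bigl(u(y)/u(\delta/y)\bigr)^m$ with $h=d-2m\deg U$. The condition on $z$ is $c^2=\delta^{1-h}$, which has two solutions in $F$ because $h$ is odd.

So the mass is the number of such $U$ of degree at most $s$. The common parts are the $\iota$-invariant divisors. Each is uniquely a pullback from the affine $x$-line plus a Frobenius-stable set of fixed points of $\iota$. Their generating function is $(1+(1+\varepsilon)T+T^2)/(1-qT^2)$. This gives $t_{m,\varepsilon}(d)$.

(iii) All poles of $B$ have order divisible by $m$, so $d=ms$. The odd points are distributed as one and three over the two finite branch points. These branch points are therefore rational, and we take $\delta=1$.

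The curve $E\colon z+1/z=B(x)$ has genus one. We take as its origin $O$ the point above the single odd point. Then $z(-R)=1/z(R)$ for $R\in E$. The pair $(E,z)$ determines $B$ up to equivalence, so the mass of the functions $B$ is obtained by applying $\int$ to the number of admissible $z$.

We have $\operatorname{div}z=m(D-D^-)$, where $D$ is effective of degree $s$ and disjoint from $D^-=[-1]D$. Let $P\in E(F)$ be the sum of the points of $D$. The divisor $m(D-D^-)$ is principal exactly when $\tau=mP$ lies in $E[2]$. In that case
$$z(R)=\pm\frac{h(R)}{h(-R)},\qquad\operatorname{div}h=mD-(d-1)[O]-[\tau].$$
The quotient $h(R)/h(-R)$ takes the value $-1$ at $\tau$ and $+1$ at the other three points of $E[2]$. Our choice of origin thus means $\tau=O$.

The pullback of $A$ is irreducible exactly when $z^{1/m}$ has degree $m$ over $\bar F(E)$, that is, when $P$ has exact order $m$. It then corresponds to the subgroup $\langle P\rangle$ in Fact 2.2.

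We now count the divisors $D$ for a given $P$. For each $P'\in P+E(F)[2]$ we have $P'\ne O$. By Riemann–Roch, the effective divisors with sum $P'$ therefore have generating function $T/((1-T)(1-qT))$, independently of $P'$. The common parts are the symmetric divisors. Their sums lie in $E(F)[2]$, and their generating function is
$$\frac{(1+T)\,\eta_E(T)}{(1-T^2)(1-qT^2)}.$$
Dividing in the power series ring over the group ring of $E(F)$, we find $z_E(s)$ divisors $D$. So $E$ carries $2\theta_m(E)z_E(s)$ admissible functions $z$.

By Lemma 2.3(ii) and Fact 2.2, the classes of functions $B'$ correspond to the Frobenius-stable subgroups $C\subset E$ of order $e$ with $C\cap\langle P\rangle=0$. For $\ell\mid m$, this condition excludes $E[\ell]$ and one subgroup of order $\ell$. The computation that gave (4.1) now gives $\lambda_{r(E),m}(e)$. ∎

For $s=1$, the functions in (iii) are equivalent to Zolotarev polynomials, whose connection with torsion points is classical.

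### 4.2 Proof of Theorem 4.1

For $f\in F(x)$ of degree $n$, define
$$w(f)=\sum\mu(B).$$
The sum runs over the ordered pairs of fields in $L(f)$ that exhibit $f$ as a product $A\times B$ with $A$ spherical of squarefree degree. Degree 1 is allowed for either factor. Let $i(f)$ be 1 if $f$ is indecomposable over $F$, and 0 otherwise.

*Step 1: $i(f)+w(f)=0$ unless $f$ is Lattès or a twin.* Suppose that $i(f)$ or $w(f)$ is nonzero. A spherical function of squarefree degree is a product of functions of prime degree. So Lemma 2.1 shows that $f$ is semisimple, and Theorem 3.3 applies.

In cases (i) and (iv) of that theorem, an element of $\bar L(f)$ is determined by its degree and by whether it is spherical. Hence $L(f)=\bar L(f)$. For spherical $f$ we get $i(f)=0$ and
$$w(f)=\sum_{\substack{m_1m_2=n\\ \gcd(m_1,m_2)=1}}\mu(m_1)^2\mu(m_2)=0.$$
For $f=S\times Q$, the weight $w(f)$ is the negative of the same sum with $\deg S$ in place of $n$. It is $-1$ if $\deg S=1$, and 0 otherwise. In both cases $w(f)=-i(f)$.

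A Lattès function or a twin has no spherical left factor of degree above 1. For these $w(f)=\mu(f)$. So $i(f)+w(f)$ equals $\mu(f)$ if $f$ is decomposable over $F$, and it is 0 otherwise. Summing over $f$, we obtain
$$D_n(q)=q^{2n-2}+\frac1\gamma\sum_fw(f)-\frac1\gamma{\sum_f}'\mu(f).\tag{4.2}$$
The last sum runs over the Lattès functions and twins that are decomposable over $F$.

*Step 2: the sum of the weights.* Choosing generators of the two fields gives
$$\frac1\gamma\sum_fw(f)=\frac1{\gamma^2}\sum_{A,B}\mu(B),$$
summed over compatible pairs with $A$ spherical of squarefree degree $m$ and $\deg B=n/m$. By (2.2), the terms with $m=1$ contribute $\rho^{-1}(n)$.

For $m>1$, we fix $A$, expand $\mu(B)/\gamma$ by (2.1), and pull $A$ back along the components of $B$ one at a time. If $A$ is cyclic of sign $\varepsilon$, then so are all its pullbacks. Lemma 4.2(i) then gives $c^{-1}_{m,\varepsilon}(n/m)$.

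If $A$ is Chebyshev, the decompositions along which all pullbacks stay Chebyshev give $t^{-1}_{m,\varepsilon}(n/m)$. Every other decomposition has $\varepsilon=+1$ and consists of three parts:

- components in case (a), of total degree $d$;
- one component in case (b), of degree $ms$;
- a decomposition of some $B'$ of degree $e$, where $m^2sde=n$.

The first part contributes $t^{-1}_{m,+}(d)$. The second carries a sign $-1$, and the third is summed by (2.1) to $\mu(B')/\gamma$. By Lemma 4.2(iii), these decompositions contribute
$$-2\sum_{m^2sde=n}t^{-1}_{m,+}(d)\int\theta_m(E)\,z_E(s)\,\lambda_{r(E),m}(e).$$
Multiplying by the masses of the functions $A$ and summing over $m$, we obtain the double sum in the theorem and the term $-\gamma\mathcal E_n$.

*Step 3: Lattès functions.* Since $n$ is composite, a Lattès function of degree $n$ is indecomposable over $F$ only if $n=\ell^2$ and $r_\ell=0$. By (4.1), each Frobenius-stable orbifold therefore contributes $\Lambda_n(r)$ to the last term of (4.2).

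For $\kappa=2$, we count the double covers $Z\to\mathbb P^1$ of genus one in two ways, each cover weighted by the inverse of its number of automorphisms. An orbifold gives two quadratic twists, each with two automorphisms, and they have the same $r$. On the other hand, $Z$ is isomorphic to an elliptic curve $E$. As a curve it has $\#E(F)\cdot\#\operatorname{Aut}_FE$ automorphisms and $\gamma\cdot\#E(F)$ maps of degree 2 to $\mathbb P^1$. The total contribution is thus $\gamma\int\Lambda_n(r(E))$.

For each $\kappa\in\{3,4,6\}$, there are $\gamma$ Frobenius-stable orbifolds. The cover $Z$ has a model $y^\kappa=R(t)$ over $F$. The $\ell$-torsion of $\operatorname{Pic}^0Z$ is free of rank one over $\mathbb Z[\zeta_\kappa]/\ell$. Frobenius acts on it linearly if $q\equiv1\pmod\kappa$, and conjugate-linearly otherwise.

A stable subgroup of order $\ell$ therefore exists exactly when $\ell\equiv q\equiv1\pmod\kappa$, and then there are two. For $\kappa=6$ this is the same condition as for $\kappa=3$. Altogether, the Lattès functions contribute $\gamma\mathcal L_n$.

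*Step 4: twins.* Let $n=m^2$. A twin is decomposable over $F$ exactly when Frobenius fixes its two factors, and then $\mu(f)=1$. Its class is determined by the following data:

- the ordered pair of rational points that play the roles of $0$ and $\infty$;
- the set $\{r,s\}$;
- the unordered pair of simple branch points, both rational.

The number of choices is $(q+1)q\cdot\frac{\varphi(m)}2\cdot\binom{q-1}2=\gamma\mathcal T_n$. Substituting Steps 2–4 into (4.2) proves the theorem. ∎

### 4.3 Consequences

Write $\delta_\kappa=1$ if $q$ and all prime divisors of $n$ are $1$ modulo $\kappa$, and $\delta_\kappa=0$ otherwise.

**Corollary 4.3.** *In Theorem 4.1, let $n$ be a product of $\omega$ distinct primes. Then $\mathcal E_n=\mathcal T_n=0$ and*
$$\mathcal L_n=\mu(n)\bigl(\#Y_0(n)(\mathbb F_q)+2^\omega(2\delta_3+\delta_4)\bigr).$$
*In particular, for $n=\ell\ell'$ with primes $\ell<\ell'$,*
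$$D_n(q)=2q^{2\ell+2\ell'-4}-\sum_{\varepsilon=\pm1}\Bigl(\frac{q(q+\varepsilon)}2c_{\ell,\varepsilon}(\ell')+\frac\gamma2t_{\ell,\varepsilon}(\ell')\Bigr)-\gamma\bigl(\#Y_0(n)(\mathbb F_q)+8\delta_3+4\delta_4\bigr).$$

*Proof.* The product $\prod_{\ell\mid n}r_\ell(E)$ counts the Frobenius-stable cyclic subgroups of order $n$. So its integral is $\#Y_0(n)(\mathbb F_q)$. For $n=\ell\ell'$, the terms with $m=\ell'$ and $m=n$ cancel. ∎

For $q=p$, the Eichler–Shimura relation gives
$$\#Y_0(n)(\mathbb F_p)=p+1-2^\omega-\operatorname{Tr}\bigl(T_p\mid S_2(\Gamma_0(n))\bigr).$$
So the number of decomposable rational functions determines the trace of a Hecke operator. The next theorem shows that such terms cannot be removed.

**Theorem 4.4.** *Let $n>n_0$ be composite, prime to 30, and not the square of a prime. There are no modulus $M$ and polynomials $R_a$, indexed by the residues $a$ modulo $M$, such that $D_n(p)=R_{p\bmod M}(p)$ for all large primes $p$.*

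*Proof.* Suppose otherwise, and restrict to primes $p\equiv1\pmod{12nM}$. By Theorem 4.1, $\mathcal E_n+\mathcal L_n$ is then a rational function of $p$. We claim that some modular curve $Y$ of positive genus satisfies
$$\#Y(\mathbb F_p)=R(p)+O(p^{-1/2})\tag{4.3}$$
for a rational function $R$. If $n$ is squarefree, Corollary 4.3 gives this for $Y_0(n)$, which has positive genus since $n>25$.

Otherwise, let $\ell$ be the least prime with $\ell^2\mid n$, and put $\sigma=n/\ell^2\ge7$. The integrand of $\mathcal E_n$ indexed by $(m,s,d,e)$, including the factor $t^{-1}_{m,+}(d)$, is a polynomial in $p$ of degree at most $s-1+\lfloor d/m\rfloor$. Its coefficients are class functions of the Frobenius on $E[2n]$.

This degree is at most $\sigma-3$ unless $(m,s,d,e)=(\ell,\sigma,1,1)$. Indeed, if $m=\ell$ and $de\ge7$, it is at most $\sigma/7$. If $m\ne\ell$, it is at most $n/m^2-1$, and $n/m^2$ is an odd integer less than the odd integer $\sigma$.

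For the remaining term we use
$$z_E(\sigma)=p^{\sigma-1}-\#E(\mathbb F_p)[2]\,p^{\sigma-2}+\cdots.$$
By Chebotarev's theorem for the cover $X(2n)\to X(1)$, the integral of each class function is a constant times $p$, up to $O(\sqrt p)$. Writing $y_N=\#Y_1(N)(\mathbb F_p)$, we find
$$\mathcal E_n+\mathcal L_n=p^{\sigma-1}y_\ell-p^{\sigma-2}(y_\ell+y_{2\ell})+(\text{a polynomial in }p)+O(p^{\sigma-5/2}).$$
For $\ell\ge11$, the Weil bound for $y_\ell+y_{2\ell}$ yields (4.3) for $Y_1(\ell)$, which has positive genus. For $\ell=7$, the curve $X_1(7)$ has genus zero and $y_7=p-5$. We then obtain (4.3) for $Y_1(14)$, which has genus one. This proves the claim.

All cusps of $Y$ are rational for our primes. Hence $\#Y(\mathbb F_p)=p+c-a_p$, where $c$ is constant and $a_p=O(\sqrt p)$ is the trace of Frobenius on the first cohomology of the complete curve. By (4.3), the integers $a_p$ converge, so they are eventually constant.

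By Chebotarev's theorem, the trace is then constant on the absolute Galois group of $\mathbb Q(\zeta_{12nM})$, and so equals its value at the identity. Applied to the powers of a Frobenius element, this makes all its eigenvalues equal to 1. But they have absolute value $\sqrt p$, a contradiction. ∎

Our last result has no restriction on the size or the prime divisors of $n$, and it does not use Theorem 2.5.

**Theorem 4.5.** *Let $n$ be composite with least prime divisor $\ell$, and let $p>n$. Then*
$$D_n(q)=q^{2n-2}+\rho^{-1}(n)+O_n\bigl(q^{\,2n/\ell^2+4\sqrt n}\bigr).$$

For $n\ne\ell^2$, the polynomial $q^{2n-2}+\rho^{-1}(n)$ has leading term $2q^{2n/\ell+2\ell-4}$. So for large $n$ divisible by 2, 3 or 5, the exponent of the error is about $1/\ell$ times that of the main term.

*Proof.* By (2.2), the error is $-\gamma^{-1}\sum\mu(f)$, summed over the decomposable $f$. The functions of degree $n$ with at most $N$ branch points have mass $O_n(q^N)$, and $\mu(f)=O_n(1)$. So it suffices to bound the number of branch points of a decomposable $f$ with $\mu(f)\ne0$.

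Lemma 2.1 provides complementary subgroups $H_1,H_2$ strictly between $H$ and $G$. They give $f=A\circ C=B\circ D$, say with $c=\deg C\ge d=\deg D\ge\ell$. We have $cd\le n$ because $H_1\cap H_2=H$.

Suppose that $c\ge\sqrt n$. The function $A$ has fewer than $2n/c$ branch points. Any other branch point of $f$ is a branch point of $B$. It therefore carries ramification at least $d$, all of which is ramification of $C$. So there are fewer than $2c/d$ such points. The total is at most $2\sqrt n+2n/\ell^2$.

Suppose that $c<\sqrt n$. At most $2c+2d-4$ branch points of $f$ lie below ramification points of $C$ or $D$. Consider any other branch point. If its branch cycle fixes a sheet, then it fixes every sheet in the two blocks through that sheet defined by $H_1$ and $H_2$. Since $H_1$ and $H_2$ generate $G$, it would then be the identity.

So this branch cycle has no fixed point and contributes at least $n/2$ to the total ramification $2n-2$. There are at most three such points, and the total is at most $4\sqrt n$. ∎

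## 5 Conclusion

In every large degree prime to 30, we classified the collisions of rational functions that have a nonzero Möbius number, and we counted the decomposable functions exactly. The answer differs in kind from the one for polynomials. Lattès functions bring in the curves $X_0(N)$, and pullbacks of Chebyshev polynomials bring in the curves $X_1(N)$.

Three questions remain. An exact formula for degrees divisible by 2, 3 or 5 would have to include functions that are equivariant under the tetrahedral, octahedral and icosahedral groups. It would be useful to know the least admissible $n_0$. Finally, Lemma 2.1 holds for separable functions in any characteristic, so the same weights may help when $p\le n$.
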